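# Hochschild invariants of Landau–Ginzburg models by balancing Tor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Căldăraru–Tu theorem on the Hochschild invariants of a Landau–Ginzburg model. One tensor product of two matrix factorizations computes homology and cohomology, for both the curved algebra and the category of matrix factorizations. The proof uses no Morita invariance, no Hochschild–Kostant–Rosenberg (HKR) theorem and no spectral sequence. It works over every field.

## 1. The theorem and earlier proofs

Let $k$ be a field, $B$ a smooth commutative $k$-algebra of pure dimension $n$, and $W\in B$. Put $\Omega^q=\Omega^q_{B/k}$, $\Theta^q=\operatorname{Hom}_B(\Omega^q,B)$, and
$$\operatorname{Jac}(W)=B/\iota_{dW}\Theta^1,\qquad \omega(W)=\Omega^n/(dW\wedge\Omega^{n-1}).$$
Write $B_W$ for the algebra $B$ with curvature $W$, and $\mathsf{DG}(B,W)$ for the dg category of matrix factorizations of $W$. The main theorem of Căldăraru and Tu ([CT, Theorem 4.2], with the categorical form stated in their introduction) is the following.

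**Theorem 1.**

**(a)** *If $A$ is any $\mathbb Z/2$-graded associative $k$-algebra and $W\ne0$ is an even central element, then $HH_*(A_W)=HH^*(A_W)=0$.*

**(b)** *If $W\in B$ has isolated critical points, then, as $\mathbb Z/2$-graded spaces,*
$$HH_c^*(\mathsf{DG}(B,W))\cong HH_c^*(B_W)\cong\operatorname{Jac}(W)[0],$$
$$HH_*^{BM}(\mathsf{DG}(B,W))\cong HH_*^{BM}(B_W)\cong\omega(W)[n].$$

### Earlier proofs

The shortest proof of (b) that I know from the literature has four stages.

1. Compare the category with the curved algebra. Segal [Se] does this with a translation of the completed complex, a generalized trace and a Morita homotopy. Polishchuk and Positselski [PP] use pseudo-equivalences and derived functors of the second kind.
2. Invoke the HKR theorem, and check that the HKR map carries the curvature term to $dW$.
3. Pass to the curved complex by a filtration argument.
4. Use exactness of the Koszul complex of $dW$.

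For stages 2 and 3 see [CT, §4], [Ef, Proposition 3.14], [BW, Theorem 3.31] and, for cochains, [LP, §3]. In [CT], part (a) is also proved with spectral sequences and inverse limits.

Other approaches use the Koszul factorization of the diagonal. Dyckerhoff [Dy] combines it with compact generation to compute the ordinary invariants of the category. Shklyarov [Sh] uses Koszul resolutions for certain localized polynomial rings in characteristic zero. Walker [Wa] computes the ordinary Hochschild homology of the category in all characteristics, using a thick subcategory theorem of Briggs.

### What is new

The contribution is the proof. We write the Hochschild complex *of the category itself* as $P\otimes_{B\otimes B}B$, where the leading part of $P$ is a projective resolution of $B$ over the commutative ring $B\otimes B$. Exactness of this resolution is a one-line computation. If $K$ is the Koszul factorization of the diagonal, the two augmentations give
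$$\text{Hochschild chains}\ \longleftarrow\ P\otimes_{B\otimes B}K\ \longrightarrow\ (\Omega^\bullet,dW\wedge).$$

This diagram replaces stages 1 and 2. The category is never compared with the algebra, and no trace or HKR map is constructed. Stage 3 is a geometric series, which also proves (a). Cohomology follows by transposing the same diagram.

For the algebra $B$ with $W=0$, the argument reduces to a standard proof of HKR. So the whole theorem costs little more than one of the results that earlier proofs quote.

The diagram is the classical one for balancing Tor [We, Theorem 2.7.2]. The symbol $\varepsilon$ below is adapted from Drinfeld's dg quotient [Dr], and the geometric series is the usual device of homological perturbation. The homotopy in §6 is a variant of one in [CT].

### Facts used

We use the basic properties of smoothness: $B$ and $B\otimes_kB$ are regular of pure dimensions $n$ and $2n$, and $\Omega^1$ is projective of rank $n$. We also use three textbook facts.

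- **(F1)** A bounded below complex of projective modules is contractible if it is exact. Tensoring with any bounded below complex of projectives preserves quasi-isomorphisms [We].
- **(F2)** If $x_1,\dots,x_r$ lie in the maximal ideal of a regular local ring $S$ and $\dim S/(x)=\dim S-r$, then their Koszul complex resolves $S/(x)$ [Ma, §§16–17].
- **(F3)** (Nakayama) A finitely generated module $M$ with $IM=M$ is killed by an element of $1+I$ [Ma, Theorem 2.2].

## 2. Definitions

We use the Koszul sign rule. A *curved dg category* $\mathcal A$ is a $\mathbb Z/2$-graded $k$-linear category with an odd derivation $d$ and an even endomorphism $h$ of each object, such that $dh=0$ and $d^2a=ha-ah$.

Adjoin to each object a free odd endomorphism $\varepsilon$. The resulting morphisms are sums of composable words $a_0\varepsilon a_1\varepsilon\cdots\varepsilon a_{p+1}$. Such a word has *degree* $p\ge-1$. Define odd derivations $D_j$, of degree $j$, by

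| | $D_{-1}$ | $D_0$ | $D_1$ |
|---|---|---|---|
| value on $a$ | $0$ | $da$ | $0$ |
| value on $\varepsilon$ | $1$ | $0$ | $\varepsilon h\varepsilon$ |

Their sum $D$ satisfies
$$D^2x=hx-xh.\tag{1}$$
Indeed, both sides are derivations, they agree on letters $a$, and
$$D^2\varepsilon=(1+\varepsilon h\varepsilon)h\varepsilon-\varepsilon h(1+\varepsilon h\varepsilon)=h\varepsilon-\varepsilon h.$$

The *bar bimodule* $\mathrm{Bar}=\bigoplus_{p\ge0}\mathrm{Bar}_p$ is the span of all words modulo those of degree $-1$. Hochschild chains and cochains are
$$C_p=\mathrm{Bar}_p\otimes_{\mathcal A^e}\mathcal A,\qquad C^p=\operatorname{Hom}_{\mathcal A^e}(\mathrm{Bar}_p,\mathcal A).$$

Concretely, chains are sums of words from an object to itself, modulo $xa=(-1)^{|x||a|}ax$. They have the normal form $a_0\varepsilon a_1\cdots a_p\varepsilon$, usually written $a_0|a_1|\cdots|a_p$, and their differential is $D$. For $B_W$, the operators $D_{-1}$ and $D_1$ are exactly the $b_-$ and $b_+$ of [CT].

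A cochain $c$ is linear in the two outer letters, and is freely determined by its values on the words $\varepsilon a_1\varepsilon\cdots a_p\varepsilon$. Its differential is $d\circ c-(-1)^{|c|}c\circ D$.

In the signs above, $|\cdot|$ counts every $\varepsilon$. The parity of a chain or cochain is, as usual, the opposite one, so that $C_0$ and $C^0$ are even for $B_W$. The four invariants are
$$HH_*=H\Big(\bigoplus C_p\Big),\quad HH^*=H\Big(\prod C^p\Big),\quad HH_*^{BM}=H\Big(\prod C_p\Big),\quad HH_c^*=H\Big(\bigoplus C^p\Big).$$

Now let $\mathcal C$ be any set of pairs $(E,\delta)$, where $E$ is a finitely generated projective $\mathbb Z/2$-graded $B$-module and $\delta$ is an odd endomorphism. As in [PP], who credit the idea to Schwarz, make $\mathcal C$ a curved dg category with morphisms $\operatorname{Hom}_B(E,F)$ and
$$da=\delta a-(-1)^{|a|}a\delta,\qquad h=W+\delta^2.$$
Write $E^*=\operatorname{Hom}_B(E,B)$. We prove the following statement, for arbitrary $W$.

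**Theorem 2.** *Suppose some object $E$ of $\mathcal C$ has homogeneous elements $v_0\in E$ and $\varphi_0\in E^*$ with $\varphi_0(v_0)=1$. Then*
$$HH_*^{BM}(\mathcal C)\cong H(\Omega^\bullet,dW\wedge),\qquad HH_c^*(\mathcal C)\cong H(\Theta^\bullet,\iota_{dW}).$$

## 3. A geometric series

We use the following observation.

> $(*)$ A complex with differential $D$ is acyclic if $Ds+sD$ is bijective for some operator $s$.

Indeed, $Ds+sD$ is then an automorphism of the complex that induces zero on homology.

Call $X=\bigoplus_{m\ge0}X_m$ a *layered complex* if each $X_m$ is a $\mathbb Z/2$-graded projective $B$-module, and $X$ has an odd $B$-linear differential $D=D_{-1}+D_0+D_1$ with $D_jX_m\subset X_{m+j}$. We call $D_{-1}$, which also squares to zero, the *leading differential*. Put
$$X^\Pi=\prod_mX_m,\qquad X^\vee=\bigoplus_m\operatorname{Hom}_B(X_m,B),$$
with differentials $D$ and its transpose.

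**Lemma.** *Let $F:X\to X'$ be a surjective $B$-linear chain map of layered complexes, preserving degree and parity. If $F$ is a quasi-isomorphism for the leading differentials, then $F^\Pi$ and $F^\vee$ are quasi-isomorphisms.*

*Proof.* The map $F$ splits in each degree. So its kernel $N$ is layered, and it suffices to show that $N^\Pi$ and $N^\vee$ are acyclic.

By (F1), there is a $B$-linear operator $s$ of degree $1$ on $N$ with $D_{-1}s+sD_{-1}=1$. Thus $Ds+sD=1+\nu$, where $\nu$ strictly raises degree. The series $\sum_i(-\nu)^i$ inverts $1+\nu$ on $N^\Pi$, since only finitely many terms contribute to each component. The transposed series is finite on each element of $N^\vee$, so it inverts the transpose of $1+\nu$. Apply $(*)$. ∎

## 4. Proof of Theorem 2

Let $R=B\otimes_kB$, regarded as a free $B$-module through the left factor. Put
$$I=\ker(R\to B),\qquad w=W\otimes1-1\otimes W.$$
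Identify $I/I^2$ with $\Omega^1$ by $1\otimes b-b\otimes1\mapsto db$. The class of $-w$ is then $dW$.

### Step 1. The category resolves the diagonal

Add to $\mathcal C$ a new object $o=(B,0)$, to which we attach *no* $\varepsilon$. Let $T$ be the algebra of words from $o$ to $o$. Then $T_{-1}=B$, and for $p\ge0$,
$$T_p=\bigoplus_{E_0,\dots,E_p\in\mathcal C}E_0^*\otimes_k\operatorname{Hom}_B(E_1,E_0)\otimes_k\cdots\otimes_k\operatorname{Hom}_B(E_p,E_{p-1})\otimes_kE_p.$$
Left and right multiplication by $B$ make $T_p$ an $R$-module, which is projective for $p\geq 0$. At $o$ we have $d=0$ and $h=W$. Hence $D$ is $R$-linear, and $D^2=w$ by (1).

The element $u=(-1)^{|\varphi_0|}\varphi_0\varepsilon v_0$ is odd and has $D_{-1}u=1$. Therefore
$$D_{-1}(ux)+uD_{-1}x=x,$$
so $(T,D_{-1})$ is exact.

Let $P=T/T_{-1}$, with parity reversed. We have shown that $(P,D_{-1})$ is a projective resolution of $B$ over $R$. Its augmentation $\pi:P\to B$ is $D_{-1}$ on $T_0$ and zero in higher degrees. It satisfies $\pi D=0$, because $D_{-1}^2=0$, and because $D_{-1}D_0=-D_0D_{-1}=0$ on $T_0$.

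The Hochschild complexes of $\mathcal C$ are
$$C_p=P_p\otimes_RB,\qquad C^p=\operatorname{Hom}_R(P_p,B)=\operatorname{Hom}_B(C_p,B).\tag{2}$$
To see this, write a word in $P_p$ as $\varphi xv$, with $\varphi\in E_0^*$, $v\in E_p$ and $x=\varepsilon a_1\varepsilon\cdots a_p\varepsilon$.

For chains, close up the word:
$$\varphi xv\longmapsto(-1)^{|v||\varphi x|}(v\varphi)x.$$
This gives a bijection $P_p\otimes_RB\to C_p$, because $E_p\otimes_BE_0^*=\operatorname{Hom}_B(E_0,E_p)$. It commutes with $D$, because a derivation respects signed cyclic rotation.

For cochains, extend $c$ by linearity in the outer letters:
$$c(\varphi xv)=(-1)^{|c||\varphi|}\varphi\,c(x)\,v.$$
This gives a bijection, because $\operatorname{Hom}_B(E_p,E_0)=\operatorname{Hom}_R(E_0^*\otimes_kE_p,B)$. Extension commutes with the differential, since $d\circ c-(-1)^{|c|}c\circ D$ is again linear in the outer letters. As $d=0$ at $o$, the differential becomes the transpose of $D$, up to a sign depending only on the parity of $c$.

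Thus $C=P\otimes_RB$ is a layered complex, and
$$HH_*^{BM}(\mathcal C)=H(C^\Pi),\qquad HH_c^*(\mathcal C)=H(C^\vee).$$

### Step 2. The Koszul factorization

Since $\Omega^1$ is projective, the map $I\to\Omega^1$ has a $B$-linear section $\sigma$. Let $K=R\otimes_B\Omega^\bullet$, with the Koszul differential $\partial$ determined by $\partial(r\otimes\alpha)=r\sigma(\alpha)$ on $K_1$. Let $\mu:K\to B$ be multiplication on $K_0=R$ and zero in higher degrees.

The ideal $J=\partial K_1$ satisfies $I=J+I^2$. By (F3), applied to $I/J$, there is $f\in1+I$ with $fI\subset J$. At a maximal ideal $\mathfrak m\supset I$, the complex $(K_{\mathfrak m},\partial)$ is therefore the Koszul complex on $n$ generators of $I_{\mathfrak m}$. Since $\dim R_{\mathfrak m}=2n$ and $\dim B_{\mathfrak m}=n$, (F2) shows that
$$\mu:(K,\partial)\to B\ \text{ is a quasi-isomorphism at every maximal ideal }\mathfrak m\supset I.\tag{3}$$

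Choose $\theta\in K_1$ with $\partial\theta=-f^2w$. Reducing this equation modulo $I^2$ shows that the image of $\theta$ in $B\otimes_RK_1=\Omega^1$ is $dW$. Equip $K$ and $P$ with the operators
$$D_K=\partial+\theta\wedge,\qquad D_P=D_{-1}+fD_0+f^2D_1.$$
(For a polynomial ring one can take $f=1$.)

The Leibniz rule gives $D_K^2=\partial\theta=-f^2w$. The degree $j$ part of $D_P^2$ is $f^{j+2}$ times that of $D^2=w$, so $D_P^2=f^2w$. Since $f$ acts as $1$ on $B$ and $J\subset I$, we have $\pi D_P=0$, $\mu D_K=0$, and
$$(P,D_P)\otimes_RB=C,\qquad B\otimes_R(K,D_K)=(\Omega^\bullet,dW\wedge).$$

### Step 3. Balancing

The two squares cancel in $X=P\otimes_RK$. So $X$, with differential $D_P\otimes1+1\otimes D_K$, is a complex, layered by total degree. The augmentations give surjective maps of layered complexes
$$C\ \xleftarrow{\ 1\otimes\mu\ }\ P\otimes_RK\ \xrightarrow{\ \pi\otimes1\ }\ (\Omega^\bullet,dW\wedge).$$

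We check that both are quasi-isomorphisms for the leading differentials, which come from $D_{-1}$ on $P$ and $\partial$ on $K$. For $\pi\otimes1$ this follows from (F1), since $\pi$ is a quasi-isomorphism. For $1\otimes\mu$, localize at a maximal ideal $\mathfrak m$ of $R$.

- If $\mathfrak m\supset I$, apply (3) and (F1).
- Otherwise $P_{\mathfrak m}$ is a projective resolution of $B_{\mathfrak m}=0$. It is contractible, so both source and target are acyclic.

The Lemma now gives
$$H(C^\Pi)\cong H(\Omega^\bullet,dW\wedge),\qquad H(C^\vee)\cong H(\Theta^\bullet,\iota_{dW}).\qquad ∎$$

## 5. Proof of Theorem 1(b)

The category $\mathcal C=\{(B,0)\}$ is $B_W$. For the potential $-W$, the pairs with $\delta^2=W$ have $h=0$ and form $\mathsf{DG}(B,W)$. We may take a skeleton, with either free or projective modules. This category contains the factorization $(1,W)$ on $B\oplus B[1]$.

Theorem 2 therefore applies to both categories. Changing the sign of $W$ does not affect the groups on its right-hand sides, and it remains to compute them.

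At a maximal ideal $\mathfrak m$ of $B$, the complex $(\Theta^\bullet,\iota_{dW})$ is the Koszul complex on the $n$ coefficients of $dW$ in a basis of $\Omega^1_{\mathfrak m}$. If one coefficient is a unit, the complex is contractible. Otherwise the coefficients cut out a zero-dimensional scheme, since the critical points are isolated, and (F2) applies. So the only homology is $\operatorname{Jac}(W)$, in degree $0$.

The wedge pairing gives $\Omega^q\cong\Theta^{n-q}\otimes_B\Omega^n$, and identifies $dW\wedge$ with $\pm\iota_{dW}$. So the only homology of $(\Omega^\bullet,dW\wedge)$ is its top cokernel $\omega(W)$, in degree $n$. ∎

## 6. Proof of Theorem 1(a)

Choose a linear map $L:A\to k$ that vanishes on odd elements and has $L(W)=1$. Define an odd bimodule endomorphism $s$ of $\mathrm{Bar}$ by $s=0$ on $\mathrm{Bar}_0$ and
$$s(\varepsilon a\varepsilon y)=L(a)\,\varepsilon y,$$
for $a\in A$ and any word $y$.

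We claim that $sD_1+D_1s=1$. By linearity in the first letter, it suffices to check words beginning with $\varepsilon$. In degree $0$, we have $sD_1(\varepsilon a)=s(\varepsilon W\varepsilon a)=\varepsilon a$. For $x=\varepsilon a\varepsilon y$, we have
$$sD_1x=s\big(\varepsilon Wx-(-1)^{|a|}\varepsilon a\,D_1(\varepsilon y)\big)=x-L(a)D_1(\varepsilon y)=x-D_1sx.$$

Hence $Ds+sD=1+\nu$, where $\nu$ strictly *lowers* degree. The series $\sum_i(-\nu)^i$ is finite on each word, so $1+\nu$ is a bimodule automorphism of $\mathrm{Bar}$. It induces bijections on
$$\mathrm{Bar}\otimes_{A^e}A=\bigoplus_pC_p\qquad\text{and}\qquad\operatorname{Hom}_{A^e}(\mathrm{Bar},A)=\prod_pC^p.$$
Both complexes are acyclic by $(*)$. ∎

The same proof applies to $\mathbb Z$-graded $A$, with $L$ chosen homogeneous.
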